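# Sharp Uniform Estimation in the Plackett–Luce Model on Arbitrary Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Plackett–Luce model describes rankings of small sets of objects through a vector of utilities. We determine how accurately this vector can be estimated on an arbitrary comparison hypergraph. For bounded utilities and edge sizes, the minimax risk under truncated $\ell_\infty$ loss is of order $\min\{1,\gamma\}$, where $\gamma$ is the expected maximum of the Gaussian free field on the hypergraph. Uniformly consistent estimation is therefore possible if and only if $\gamma\to0$. The rate is attained by a conditional likelihood method, whose estimates of utility differences are asymptotically normal under the same condition, with no assumption on degree balance. The maximum likelihood estimator does not attain it: its error can diverge while $\gamma\to0$. For the full, marginal and quasi-likelihood estimators we prove the rate $\sqrt{(\log n)/\lambda}$ whenever the algebraic connectivity satisfies $\lambda\gtrsim\log n$. We also find, up to logarithmic factors, how much degree heterogeneity their asymptotic normality tolerates.

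**Keywords.** Asymptotic normality; conditional likelihood; Gaussian free field; hypergraph; minimax rate; Plackett–Luce model.

## 1. Introduction

Races, consumer surveys and evaluations of language models rank a few objects at a time, and these rankings must then be merged into one scale. The Plackett–Luce (PL) model (Luce, 1959; Plackett, 1975) does this by giving each object a latent utility. When every comparison involves two objects, it is the Bradley–Terry (BT) model. The compared sets form a hypergraph, which in applications is often far from regular.

Han and Xu (2023) gave conditions on this hypergraph under which the full, marginal and quasi-likelihood estimators are uniformly consistent and asymptotically normal. They asked how much heterogeneity can be allowed. A more basic question is on which hypergraphs uniformly consistent estimation is possible at all, and at what rate. To our knowledge this was open even for the BT model. We settle the second question, and we settle the first up to logarithmic factors.

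### 1.1 Related Work

For the BT model, the theory of the maximum likelihood estimator (MLE) with many objects begins with Simons and Yao (1999). Sharp results on Erdős–Rényi graphs are due to Chen et al. (2019), Chen, Gao and Zhang (2022), and Gao, Shen and Zhang (2023). Fan et al. (2022) treat top choices on homogeneous random hypergraphs. Effective resistances were used on general graphs by Hendrickx, Olshevsky and Saligrama (2020) and Chen (2023).

The closest results are those of Han and Xu (2023), Han, Luo and Xu (2026), and Yang and Ma (2026). The table compares them with ours. Here $\lambda$ is the algebraic connectivity, $R_{\max}$ is the largest effective resistance, and $\Gamma^{\rm RE}$ is the rapid expansion parameter of Han and Xu. We will see that
$$\gamma\lesssim\sqrt{R_{\max}\log n}\lesssim\sqrt{(\log n)/\lambda}\lesssim\Gamma^{\rm RE}.$$

| Result | Model | Condition | $\ell_\infty$ error |
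|---|---|---|---|
| Han and Xu (2023) | PL | $\Gamma^{\rm RE}\to0$ | $\Gamma^{\rm RE}$ |
| Han, Luo and Xu (2026) | BT | $\lambda\gg(\log n)^2$ | $\sqrt{R_{\max}\log n}+(\log n)^2/\lambda$ |
| Yang and Ma (2026) | BT | $\lambda\gtrsim\log n$ | $(\log n)^{3/2}/\sqrt\lambda$ |
| Theorem 5.2 (likelihood estimators) | PL | $\lambda\gtrsim\log n$ | $\gamma+(\log n)/\lambda$ |
| Theorem 5.1 (conditional likelihood) | PL | none | $\gamma$, with a matching lower bound |

Han, Luo and Xu also prove asymptotic normality of estimated differences under a balancing condition, and show that their error bound is tight up to logarithms on certain graphs. Yang and Ma also cover Rank Centrality and adaptive designs, which we do not consider.

### 1.2 Contributions

- We find the minimax rate on every hypergraph, and hence a necessary and sufficient condition for uniform consistency (Theorem 5.1).
- Under that same condition, we construct asymptotically normal estimators of all utility differences. They attain the Cramér–Rao variance for pairwise and choice-one data (Theorem 5.3).
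- We sharpen both main theorems of Han and Xu for their own estimators (Theorems 5.2 and 5.4), and we show that these estimators cannot reach the full range (Proposition 5.1).

The obstacle for the MLE is a bias from the many nuisance parameters, as in Neyman and Scott (1948). Conditioning on the win counts of all objects but two removes these parameters, following the classical principle of conditional likelihood (Andersen, 1970). The difficulty is to show that conditioning on $n-2$ counts leaves enough information. Our main tool is a smoothness estimate for the vector of win counts (Lemma 5.2). Its proof combines an exchange identity with Sudakov's inequality and the truncation method of Maz'ya (2011).

For the likelihood estimators we treat fluctuation and bias separately. The use of a surrogate likelihood and the voltage estimate in Lemma D.2 follow Han, Luo and Xu (2026). Applying that estimate only to the mean of the estimator is what saves a logarithmic factor.

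### 1.3 Organization

Sections 2 and 3 describe the model and the estimators. Section 4 states results for random designs, which follow from the deterministic results of Section 5. Section 6 lists what remains open. All proofs are in the appendices.

### 1.4 Notation

Write $[n]=\{1,\dots,n\}$ with $n\ge2$. Let $\delta_a$ be the $a$th basis vector and $\mathbf 1$ the all-ones vector. A *contrast* is a vector in $\mathbf 1^\perp$. The pseudoinverse of $A$ is $A^\dagger$. The constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on the numbers $B$ and $M$ below.

## 2. Problem Set-up

### 2.1 The PL Model

Comparisons are indexed by $e\in E$, and comparison $e$ involves a set $T_e\subseteq[n]$. Sets may repeat. The rankings $\pi_e$ are independent, with
$$\mathbb P(\pi_e=\pi)=\prod_{j=1}^{|T_e|}\frac{\exp(u^*_{\pi(j)})}{\sum_{t\ge j}\exp(u^*_{\pi(t)})}.$$
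We observe the first $y_e$ positions of $\pi_e$, where $1\le y_e\le|T_e|$ is fixed. The number of comparisons that contain $k$ is $N_k$. The following assumptions hold throughout.

**Assumption 1.** $u^*\in\Theta=\{u\in\mathbf 1^\perp:\|u\|_\infty\le B\}$ for a fixed $B>0$.

**Assumption 2.** $2\le|T_e|\le M$ for a fixed $M$.

### 2.2 Comparison Graphs

Deterministic hypergraphs are taken to be connected, since otherwise $u^*$ is not identifiable. Define $L=\sum_eL_e$ by
$$v^\top L_ev=\sum_{\{a,a'\}\subseteq T_e}(v_a-v_{a'})^2 .$$
Put $\mathcal E(v)=v^\top Lv$ and $|v|_e=\max_{T_e}v-\min_{T_e}v$, so that $\mathcal E(v)\asymp\sum_e|v|_e^2$. Let $\lambda$ be the second smallest eigenvalue of $L$.

For a contrast $x$, put $\|x\|_*^2=x^\top L^\dagger x$. Then $|x^\top v|\le\|x\|_*\,\mathcal E(v)^{1/2}$. The effective resistances are
$$R_{ij}=\|\delta_i-\delta_j\|_*^2,\qquad R_e=\max_{i,j\in T_e}R_{ij},\qquad R_{\max}=\max_{i,j}R_{ij}.$$

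The *Gaussian free field* is $\eta\sim N(0,L^\dagger)$, and we set
$$\gamma=\mathbb E\|\eta\|_\infty .$$
Since $\operatorname{Var}(\eta_i-\eta_j)=R_{ij}$, standard bounds on Gaussian maxima give
$$\sqrt{R_{\max}}\lesssim\gamma\lesssim\sqrt{R_{\max}\log n},\qquad R_{\max}\le2/\lambda. \tag{2.1}$$
By Ding, Lee and Peres (2012), $|E|\gamma^2$ is comparable to the cover time of the random walk on the weighted graph with Laplacian $L$.

## 3. Utility Estimation

### 3.1 The Likelihood and Quasi-likelihood Approaches

The marginal MLE maximizes $l=\sum_el_e$ over $\mathbf 1^\perp$, where
$$l_e(u)=\sum_{j\le y_e}\Big[u_{\pi_e(j)}-\log\sum_{t\ge j}\exp(u_{\pi_e(t)})\Big].$$
This includes the full and the choice-one MLE. When full rankings are observed, the quasi-MLE (QMLE) uses instead
$$l_e(u)=\sum_{j<t}\Big[u_{\pi_e(j)}-\log\{\exp(u_{\pi_e(j)})+\exp(u_{\pi_e(t)})\}\Big].$$
We write $\widehat u$ for any of these estimators. With the corresponding $l$, define
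$$J=-\mathbb E\nabla^2l(u^*),\qquad \Sigma=\operatorname{Cov}\nabla l(u^*),\qquad \sigma_x^2=x^\top J^\dagger\Sigma J^\dagger x .$$
For $x=\delta_k-\mathbf 1/n$ we write $\sigma_k$ in place of $\sigma_x$.

### 3.2 The Conditional Likelihood Approach

Let $Y_e=\pi_e(1)$ be the winner of comparison $e$, and let $S=\sum_e\delta_{Y_e}$ be the vector of win counts. Let $h(s)$ be the coefficient of $\prod_az_a^{s_a}$ in $\prod_e\sum_{a\in T_e}z_a$. Then $\mathbb P(S=s)\propto h(s)\exp(s^\top u^*)$.

Fix $i\ne j$. Put $\theta_{ij}=u_i^*-u_j^*$, and let $\mathscr G$ be the $\sigma$-field generated by $(S_k)_{k\ne i,j}$. The sum $S_i+S_j$ is $\mathscr G$-measurable. Hence
$$\mathbb P(S_i=t\mid\mathscr G)=h_t\exp\{t\theta_{ij}-\Psi(\theta_{ij})\},\qquad \Psi(\theta)=\log\sum_th_t\exp(t\theta), \tag{3.1}$$
where $h_t=h\big(S+(t-S_i)(\delta_i-\delta_j)\big)$. No other utility appears in (3.1).

Let $\widehat\theta_{ij}$ be the unique solution of $\Psi'(\theta)=S_i$. Set it to zero if there is no unique solution or if $i=j$. Write $V_{ij}=\Psi''(\theta_{ij})$ and $\widehat V_{ij}=\Psi''(\widehat\theta_{ij})$.

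To estimate the whole vector we add these estimates along chains. The majorizing measure theorem (Talagrand, 2014, Chapter 2), applied to $\eta$, gives sets $\mathcal T_0,\dots,\mathcal T_q\subseteq[n]$ with $|\mathcal T_0|=1$, $|\mathcal T_l|\le2^{2^l}$, $\mathcal T_q=[n]$ and
$$\max_{a\in[n]}\sum_{l=0}^q2^{l/2}\sqrt{R_{a,a(l)}}\le C\gamma. \tag{3.2}$$
Here $a(l)$ is a point of $\mathcal T_l$ with the least resistance to $a$. These sets depend only on the hypergraph. Define $\check u$ by centering the vector
$$\Big(\sum_{l=1}^q\widehat\theta_{a(l),a(l-1)}\Big)_{a\in[n]} .$$

## 4. Asymptotic Results for Random Comparison Graphs

Suppose that, for $2\le m\le M$, each $m$-subset of $[n]$ is included independently with a probability in $[p^{(m)},q^{(m)}]$. Put
$$\xi_-=\sum_mn^{m-1}p^{(m)},\qquad \xi_+=\sum_mn^{m-1}q^{(m)}.$$
This covers the nonuniform random hypergraph model and the hypergraph stochastic block model of Han and Xu (2023).

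### 4.1 Uniform Consistency

**Theorem 4.1.** *There is a constant $C_2$ such that, if $\xi_-\ge C_2\log n$, then with probability at least $1-2n^{-3}$ the estimator $\widehat u$ exists uniquely and*
$$\|\widehat u-u^*\|_\infty\lesssim\sqrt{(\log n)/\xi_-}.$$
*If $\xi_+\asymp\xi_-$, then with probability tending to one the sampled hypergraph has minimax risk of this order.*

The rate of Han and Xu is $\{\xi_+^2(\log n)^3/\xi_-^3\}^{1/2}$ in general, and $\{(\log n)^3/\xi_-\}^{1/2}$ for block models. The upper bound in Theorem 4.1 places no restriction on $\xi_+$.

### 4.2 Asymptotic Normality

**Theorem 4.2.** *Let $n\to\infty$, and let $i\ne j$ and $k$ be prespecified objects.*

1. *If $\xi_-\ge C_2\log n$, then $\widehat V_{ij}^{1/2}(\widehat\theta_{ij}-\theta_{ij})\Rightarrow N(0,1)$.*
2. *If $\xi_+(\log n)^2=o(\xi_-^2)$, then $(\widehat u_k-u_k^*)/\sigma_k\Rightarrow N(0,1)$.*

For the general model, Han and Xu require $\xi_+^{13}(\log n)^8=o(\xi_-^{14})$ together with a second condition. For the BT model on Erdős–Rényi graphs, Gao, Shen and Zhang (2023) allow sparser graphs than part 2 does. Part 1 holds down to the order of the connectivity threshold, with arbitrary heterogeneity.

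## 5. Asymptotic Results for Deterministic Comparison Graphs

### 5.1 Uniform Consistency

Our main result holds for every $n$, every connected hypergraph and every choice of the $y_e$.

**Theorem 5.1 (Minimax rate).** *With the infimum taken over all estimators,*
$$c(1\wedge\gamma)\le\inf_{\bar u}\sup_{u^*\in\Theta}\mathbb E\big[1\wedge\|\bar u-u^*\|_\infty\big]\le\sup_{u^*\in\Theta}\mathbb E\big[1\wedge\|\check u-u^*\|_\infty\big]\le C(1\wedge\gamma).$$
*In particular, along a sequence of hypergraphs, some estimator is $\ell_\infty$-consistent uniformly over $\Theta$ if and only if $\gamma\to0$.*

The likelihood estimators have an additional bias term.

**Theorem 5.2 (MLE and QMLE).** *There is a constant $C_1$ such that the following holds if $\lambda\ge C_1\log n$. With probability at least $1-n^{-3}$, the estimator $\widehat u$ exists uniquely and, for all $i,j$,*
$$|\widehat u_i-\widehat u_j-\theta_{ij}|\lesssim\sqrt{R_{ij}\log n}+\frac{\log n}{\lambda}\lesssim\sqrt{\frac{\log n}{\lambda}}.$$
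*Moreover, counting the loss as one when $\widehat u$ does not exist uniquely,*
$$\mathbb E\big[1\wedge\|\widehat u-u^*\|_\infty\big]\lesssim\gamma+\frac{\log n}{\lambda}.$$

To compare with Han and Xu, let $\partial U$ be the set of edges that meet both $U$ and its complement, and let $\mathfrak h(U)=|\partial U|/\min\{|U|,n-|U|\}$. A sequence $A_1\subsetneq\dots\subsetneq A_r$ is *admissible* if, for each $j<r$, at least half of the edges of $\partial A_j$ lie inside $A_{j+1}$. Their parameter $\Gamma^{\rm RE}$ is the maximum of $\sum_{j<r}\sqrt{(\log n)/\mathfrak h(A_j)}$ over admissible sequences.

**Lemma 5.1.** *For every connected hypergraph, $(\log n)/\lambda\le2(\Gamma^{\rm RE})^2$.*

Thus Theorem 5.2 contains their uniform consistency theorem (their Theorem 5.1).

### 5.2 Asymptotic Normality

Let $\mathcal I=\operatorname{Cov}(S)$ be the Fisher information of the winners, so that $v^\top\mathcal Iv=\sum_e\operatorname{Var}(v_{Y_e})\asymp\mathcal E(v)$. The Cramér–Rao bound for $\theta_{ij}$ based on the winners is
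$$R^\circ_{ij}=(\delta_i-\delta_j)^\top\mathcal I^\dagger(\delta_i-\delta_j)\asymp R_{ij}.$$
In the next two theorems, the hypergraph, $u^*$ and the target of estimation may all depend on $n$.

**Theorem 5.3 (Conditional likelihood).** *There is a constant $\gamma_0>0$ such that, if $\gamma\le\gamma_0$ and $R_{ij}\to0$, then*
$$\widehat V_{ij}^{1/2}(\widehat\theta_{ij}-\theta_{ij})\Rightarrow N(0,1).$$
*If also $R_{\max}\to0$, then $R^\circ_{ij}\widehat V_{ij}\to1$ in probability. In particular, both conclusions hold for every pair when $\gamma\to0$.*

**Theorem 5.4 (MLE and QMLE).** *For every contrast $x\neq0$ we have $\sigma_x\asymp\|x\|_*$. If $\|x\|_1(\log n)/\lambda=o(\|x\|_*)$, then*
$$x^\top(\widehat u-u^*)/\sigma_x\Rightarrow N(0,1).$$
*This applies to $\widehat u_k$ when $N_k(\log n)^2=o(\lambda^2)$, and to $\widehat u_i-\widehat u_j$ when $\lambda^2R_{ij}/(\log n)^2\to\infty$.*

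By Lemma 5.1, Assumption 8 of Han and Xu implies $\max_kN_k(\log n)^4=o(\lambda^2)$, so it is stronger than our condition. We need no condition on shared edges or leave-one-out spectral gaps. For differences in the BT model, the sufficient condition of Han, Luo and Xu is $\lambda^2R_{ij}/(\log n)^4\to\infty$.

The next result shows that the MLE cannot replace the conditional method in Theorems 5.1 and 5.3.

**Proposition 5.1.** *In the BT model there are designs and utilities with $\gamma\to0$ of each of the following kinds.*

1. *For some object $i$, the ratio $N_i/\lambda^2$ diverges as slowly as we like, and $(\widehat u_i-u_i^*)/\sigma_i\to\infty$ in probability.*
2. *We have $\gamma\lesssim n^{-1/10}\sqrt{\log n}$, yet with probability tending to one the MLE exists and $\|\widehat u-u^*\|_\infty\gtrsim n^{1/5}$.*

Part 1 shows that the degree condition in Theorem 5.4 is optimal apart from the factor $(\log n)^2$.

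Theorem 5.3 and the upper bound in Theorem 5.1 rest on the following estimate. Write $D_{ij}f(s)=f(s+\delta_i)-f(s+\delta_j)$.

**Lemma 5.2 (Smoothness of win counts).** *There is a constant $\gamma_0>0$ such that, if $\gamma\le\gamma_0$, then for all $f:\mathbb Z^n\to[-1,1]$, $i\ne j$ and $m\ge1$,*
$$|\mathbb ED_{ij}^mf(S)|\le(CmR_{ij})^{m/2}, \tag{5.1}$$
$$|\mathbb ED_{ij}f(S)|\le\sqrt{R^\circ_{ij}}\,\Big(\sqrt{\operatorname{Var}f(S+\delta_j)}+C\sqrt{R_{\max}}\Big). \tag{5.2}$$

These bounds have no explicit dependence on $n$. This allows us to chain the pairwise estimates without losing a logarithm.

## 6. Summary

The Gaussian free field determines the uniform estimation error in the PL model on every hypergraph. Conditional likelihood attains this error, while maximum likelihood can be defeated by its bias.

Several questions remain. Theorem 5.3 concerns differences of two utilities and uses only the winners, so for longer rankings its variance is optimal only up to a constant. The coefficients $h(s)$ are permanents up to factorials, and we have not studied the cost of computing $\check u$. A factor $(\log n)^2$ separates Theorem 5.4 from Proposition 5.1. Finally, we have not tracked how the constants depend on $B$ and $M$.

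---

# Appendices

## A. Proof of Lemma 5.2

We regard vectors $\mu\in\mathbb Z_{\ge0}^n$ as measures on $[n]$, with total mass $|\mu|$.

### Step I: An exchange inequality

Let $p_e$ be the law of $Y_e$. Choose an orthonormal basis $\chi_{e,0}=1,\chi_{e,1},\dots,\chi_{e,|T_e|-1}$ of $L^2(p_e)$. For a multi-index $\alpha=(\alpha_e)_{e\in E}$ and a real function $f$, put
$$\chi_\alpha=\prod_e\chi_{e,\alpha_e}(Y_e),\qquad \langle f\rangle_\alpha=\mathbb E[\chi_\alpha f(S)],\qquad \mu_\alpha=\sum_{e:\alpha_e\ne0}\sum_{a\in T_e}\delta_a .$$
The $\chi_\alpha$ are orthonormal. Let $F_\alpha\in\mathbb R^n$ have entries $F_\alpha(a)=\langle f(\cdot+\delta_a)\rangle_\alpha$.

Say that $\alpha'$ *extends* $\alpha$ *at* $e$ if it is obtained by changing the entry $\alpha_e=0$ to some $r\ge1$. Let $Y_e'$ be an independent copy of $Y_e$. The vector $S+\delta_{Y_e'}$ is symmetric in $(Y_e,Y_e')$, and $\chi_\alpha$ involves neither variable. Exchanging them in $\mathbb E[\chi_\alpha\,\chi_{e,r}(Y_e')f(S+\delta_{Y_e'})]$ gives
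$$\sum_ap_e(a)\chi_{e,r}(a)F_\alpha(a)=\sum_ap_e(a)F_{\alpha'}(a).$$
By Parseval's identity in $L^2(p_e)$, whenever $\alpha_e=0$,
$$\operatorname{Var}_{p_e}F_\alpha=\sum_{\alpha'\text{ extends }\alpha\text{ at }e}\Big(\sum_ap_e(a)F_{\alpha'}(a)\Big)^2. \tag{A.1}$$
Each square is at most $\sum_{a\in T_e}F_{\alpha'}(a)^2$. When $\alpha_e\ne0$, we use instead $\operatorname{Var}_{p_e}F_\alpha\le\sum_{a\in T_e}F_\alpha(a)^2$.

Suppose that nonnegative weights satisfy
$$W(\alpha)\le\exp(24M)\,W(\alpha')\quad\text{whenever $\alpha'$ extends $\alpha$}. \tag{A.2}$$
Recall that $\mathcal E(v)\asymp\sum_e\operatorname{Var}_{p_e}v$. Summing the preceding bounds over $\alpha$ and $e$ gives
$$\sum_\alpha W(\alpha)\,\mathcal E(F_\alpha)\le C_0\sum_\alpha W(\alpha)\sum_a\mu_\alpha(a)F_\alpha(a)^2, \tag{A.3}$$
where $C_0$ depends only on $B$ and $M$. Fix $\epsilon=1/(192C_0)$.

### Step II: A Poincaré inequality

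For $k\ge1$, let $\mathcal N_k$ be a maximal subset of $\{\mu:|\mu|=k\}$ whose points are more than $\sqrt{\epsilon k}$ apart in $\|\cdot\|_*$. The Gaussian process $\mu\mapsto\mu^\top\eta$ has this distance as its canonical metric. Its expected maximum over $|\mu|=k$ is at most $k\gamma$. Sudakov's inequality therefore gives
$$\sqrt{\epsilon k\log|\mathcal N_k|}\le Ck\gamma .$$
Choose $\gamma_0$ so small that this forces $|\mathcal N_k|\le\exp(k)$ for all $k$.

Let $\mathcal L$ be the set of finite sums of elements of $\bigcup_k\mathcal N_k$, including $0$. Then
$$\sum_{\tau\in\mathcal L}\exp(-3|\tau|)\le\sum_{r\ge0}\Big(\sum_{k\ge1}\exp(-2k)\Big)^r\le2. \tag{A.4}$$

For measures $\mu$ and $\nu$, define
$$\kappa(\mu,\nu)=\min_{v\in[0,1]^n}\Big\{\sum_a\mu(a)(1-v_a)^2+\epsilon\,\mathcal E(v)+\sum_a\nu(a)v_a^2\Big\}.$$
This function is nondecreasing in both arguments, and $0\le\kappa(\mu,\nu)\le|\mu|$. For $\mu'\le\mu$ it also satisfies
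$$\kappa(\mu,\nu+\tau)-\kappa(\mu,\nu)\ge\kappa(\mu',\nu+\tau)-\kappa(\mu',\nu). \tag{A.5}$$
To see this, let $v$ be a minimizer for $(\mu,\nu+\tau)$ and $v'$ a minimizer for $(\mu',\nu)$. Use $v\vee v'$ as a test vector for $(\mu,\nu)$, and $v\wedge v'$ for $(\mu',\nu+\tau)$. The sum of the $\mu'$ terms and the sum of the $\nu$ terms are unchanged. The $(\mu-\mu')$ term and the $\tau$ term do not increase. Finally, $\mathcal E(v\vee v')+\mathcal E(v\wedge v')\le\mathcal E(v)+\mathcal E(v')$.

**Lemma A.1.** *For all $\mu$ and $\nu$ there is $\tau\in\mathcal L$ such that $\kappa(\mu,\nu+\tau)\ge\kappa(\mu,\nu)+|\tau|/6$ and, for every $g\in\mathbb R^n$,*
$$\sum_a\mu(a)g_a^2\le96\Big\{\epsilon\,\mathcal E(g)+\sum_a(\nu+\tau)(a)g_a^2\Big\}.$$

*Proof.* Start with $\nu'=\nu$. Suppose some $U\subseteq[n]$ satisfies $\kappa(\mu_U,\nu')<\mu(U)/6$, where $\mu_U$ is the restriction of $\mu$ to $U$. Put $k=\mu(U)\ge1$, and choose $\tau'\in\mathcal N_k$ with $\|\mu_U-\tau'\|_*\le\sqrt{\epsilon k}$. For every $v$,
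$$k=\mu_U^\top(\mathbf 1-v)+(\mu_U-\tau')^\top v+\tau'^\top v .$$
Applying the Cauchy–Schwarz inequality to the three terms gives $\kappa(\mu_U,\tau')\ge k/3$. By monotonicity and (A.5), adding $\tau'$ to $\nu'$ increases $\kappa(\mu,\nu')$ by at least $k/6=|\tau'|/6$.

Repeat this step as long as possible. Since $\kappa\le|\mu|$, the procedure stops at some $\nu'=\nu+\tau$ with $\tau\in\mathcal L$. The first claim holds, and $\kappa(\mu_U,\nu')\ge\mu(U)/6$ for all $U$.

Let $\mathcal Q(g)$ be the expression in braces. Replacing $g$ by $|g|$, we may assume $g\ge0$. For $l\in\mathbb Z$, put
$$U_l=\{g\ge2^l\},\qquad g^{(l)}=(g-2^{l-1})_+\wedge2^{l-1}.$$
Testing $\kappa(\mu_{U_l},\nu')$ with $2^{1-l}g^{(l)}$ gives $\mu(U_l)\le6\cdot4^{1-l}\mathcal Q(g^{(l)})$. The $g^{(l)}$ are nonnegative nondecreasing functions of $g$ that sum to $g$, so $\sum_l\mathcal Q(g^{(l)})\le\mathcal Q(g)$. Hence
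$$\sum_a\mu(a)g_a^2\le\sum_l4^{l+1}\mu(U_l)\le96\,\mathcal Q(g).\qquad\square$$

### Step III: A recursion

For $\mathbf a\in[n]^m$ with $m\ge0$, put $f^{\mathbf a}=f(\cdot+\delta_{a_1}+\dots+\delta_{a_m})$ and
$$W(\alpha,\nu,\mathbf a)=\exp\{24(\kappa(\mu_\alpha,\nu)-|\mu_\alpha|)\}\prod_{t=1}^m\mu_\alpha(a_t).$$
Define
$$Q_m(\nu,f)=\sum_\alpha\sum_{\mathbf a\in[n]^m}W(\alpha,\nu,\mathbf a)\langle f^{\mathbf a}\rangle_\alpha^2,\qquad Q_m(\nu)=\sup_{|f|\le1}Q_m(\nu,f).$$
These quantities are finite, and $Q_0(\nu)\le1$ by Bessel's inequality.

An extension of $\alpha$ increases $\mu_\alpha$ and adds at most $M$ to its mass. So $W(\cdot,\nu,\mathbf a)$ satisfies (A.2). For $\mathbf a\in[n]^{m-1}$, let $F_{\alpha,\mathbf a}(a)=\langle f^{(\mathbf a,a)}\rangle_\alpha$. Applying (A.3) to each $f^{\mathbf a}$ gives, for any real $f$,
$$\sum_\alpha\sum_{\mathbf a\in[n]^{m-1}}W(\alpha,\nu,\mathbf a)\,\mathcal E(F_{\alpha,\mathbf a})\le C_0\,Q_m(\nu,f). \tag{A.6}$$

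Let $\tau_\alpha$ be given by Lemma A.1 for the pair $(\mu_\alpha,\nu)$. Apply that lemma to $g=F_{\alpha,\mathbf a}$, multiply by $W(\alpha,\nu,\mathbf a)$, and sum. By (A.6) and the choice of $\epsilon$,
$$Q_m(\nu,f)\le\tfrac12Q_m(\nu,f)+96\sum_{\alpha,\mathbf a}W(\alpha,\nu,\mathbf a)\sum_a(\nu+\tau_\alpha)(a)F_{\alpha,\mathbf a}(a)^2 .$$
The first claim of the lemma gives $W(\alpha,\nu,\mathbf a)\le\exp(-4|\tau_\alpha|)\,W(\alpha,\nu+\tau_\alpha,\mathbf a)$. Bound the term for $\tau_\alpha$ by the sum over all $\tau\in\mathcal L$. For each fixed $\tau$ and $a$, the remaining sum over $\alpha$ and $\mathbf a$ is $Q_{m-1}(\nu+\tau,f(\cdot+\delta_a))$. Therefore
$$Q_m(\nu)\le192\sum_{\tau\in\mathcal L}\exp(-4|\tau|)\,(|\nu|+|\tau|)\,Q_{m-1}(\nu+\tau).$$
Iterate from $\nu=0$, and use $t^m\le m!\exp(t)$ and (A.4). This yields
$$Q_m(0)\le192^m\sum_{\tau_1,\dots,\tau_m\in\mathcal L}\Big(\sum_t|\tau_t|\Big)^m\exp\Big(-4\sum_t|\tau_t|\Big)\le384^m\,m!. \tag{A.7}$$

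### Step IV: Conclusion

We have
$$\langle(D_{ij}f)^{\mathbf a}\rangle_\alpha^2=\big(F_{\alpha,\mathbf a}(i)-F_{\alpha,\mathbf a}(j)\big)^2\le R_{ij}\,\mathcal E(F_{\alpha,\mathbf a}).$$
Thus (A.6) gives $Q_{l-1}(0,D_{ij}f)\le C_0R_{ij}Q_l(0,f)$ for every real $f$ and $l\ge1$. Keeping only the term $\alpha=0$ in $Q_0$, we obtain
$$\big(\mathbb ED_{ij}^mf(S)\big)^2\le Q_0(0,D_{ij}^mf)\le(C_0R_{ij})^mQ_m(0).$$
With (A.7), this proves (5.1).

For (5.2), start from $|F_0(i)-F_0(j)|^2\le R^\circ_{ij}\,F_0^\top\mathcal IF_0$. By (A.1),
$$F_0^\top\mathcal IF_0=\sum_\alpha\Big(\sum_ap_e(a)F_\alpha(a)\Big)^2,$$
where $\alpha$ ranges over indices with exactly one nonzero entry, located at $e$. Each inner average differs from $F_\alpha(j)$ by at most $\sqrt{R_{\max}\mathcal E(F_\alpha)}$. Bessel's inequality gives $\sum_\alpha F_\alpha(j)^2\le\operatorname{Var}f(S+\delta_j)$. The exponential factor in $W$ is at least $\exp(-24M)$ for these indices, so (A.6) and (A.7) with $m=1$ give $\sum_\alpha\mathcal E(F_\alpha)\le C$. The triangle inequality in $\ell_2$ proves (5.2). $\square$

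## B. Proofs for the Conditional Estimators

Assume $\gamma\le\gamma_0$. Fix $i\ne j$, and write $\theta$, $\widehat\theta$, $V$, $R$ for $\theta_{ij}$, $\widehat\theta_{ij}$, $V_{ij}$, $R_{ij}$.

### B.1 The Conditional Law

A polynomial is *stable* if it has no zero with all variables in the open upper half-plane. Differentiation, and setting a variable equal to a real number, turn a stable polynomial into one that is stable or identically zero (Wagner, 2011, Lemma 2.4).

The polynomial $\prod_e\sum_{a\in T_e}z_a$ is stable. Extract the coefficient of $\prod_{k\ne i,j}z_k^{S_k}$ and set $z_j=1$. It follows that $\sum_th_tz^t$ has only real roots. Its coefficients are nonnegative, so for every parameter value, (3.1) is the law of a sum of independent Bernoulli variables. Comparing their second and third cumulants gives $|\Psi'''|\le\Psi''$. Hence
$$V\exp(-|t|)\le\Psi''(\theta+t)\le V\exp(|t|). \tag{B.1}$$

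Let $\iota=\sqrt{-1}$. If the Bernoulli means at the true parameter are $\beta_r$, then
$$\big|\mathbb E[\iota^{S_i}\mid\mathscr G]\big|=\prod_r\{1-2\beta_r(1-\beta_r)\}^{1/2}\ge\exp(-2V).$$
Take $f(s)=\omega(s)\iota^{s_i}$, where $\omega$ has modulus one and depends only on $(s_k)_{k\ne i,j}$. Then $D_{ij}^mf=(\iota-1)^mf$. Choose $\omega$ so that $\mathbb E[D_{ij}^mf(S)\mid\mathscr G]$ is real and nonnegative. Applying (5.1) to the real part of $f$ gives $\mathbb E\exp(-2V)\le(CmR)^{m/2}$. With $m=\lfloor\exp(-2)/(CR)\rfloor$, we obtain
$$\mathbb E\exp(-2V)\le\exp(1-c/R). \tag{B.2}$$
This is trivial if $m=0$.

Let $0<t\le1$. By (B.1), the event $|S_i-\Psi'(\theta)|<Vt/2$ implies that $\Psi'=S_i$ has a unique root, and that this root is within $t$ of $\theta$. By Bernstein's inequality, the event fails with conditional probability at most $2\exp(-Vt^2/10)$. Jensen's inequality and (B.2) give
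$$\mathbb P(|\widehat\theta-\theta|>t)\le2\{\mathbb E\exp(-2V)\}^{t^2/20}\le3\exp(-ct^2/R). \tag{B.3}$$

### B.2 The Upper Bound in Theorem 5.1

The following standard chaining bound does not require $\gamma\le\gamma_0$.

**Lemma B.1.** *Suppose $Z_{ij}\ge0$, $Z_{ii}=0$, and $\mathbb P(Z_{ij}>t)\le3\exp\{-t^2/(K^2R_{ij})\}$ for all $t>0$. Then*
$$\mathbb E\max_a\sum_{l=1}^qZ_{a(l),a(l-1)}\le CK\gamma .$$
*In particular, a random contrast $X$ whose increments $|X_i-X_j|$ obey this tail bound satisfies $\mathbb E\|X\|_\infty\le CK\gamma$.*

*Proof.* The set $\mathcal T_l\times\mathcal T_{l-1}$ has at most $4^{2^l}$ elements. For $t\ge2$, a union bound shows that, with probability at least $1-C\exp(-t^2)$, we have $Z_{ij}\le tK2^{l/2}\sqrt{R_{ij}}$ for all $l$ and all $(i,j)\in\mathcal T_l\times\mathcal T_{l-1}$. On this event, (3.2) and the triangle inequality for $\sqrt{R_{ij}}$ bound every chain sum by $CtK\gamma$. Integrate over $t$. The last claim follows by telescoping. $\square$

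By (B.3), the variables $Z_{ij}=1\wedge|\widehat\theta_{ij}-\theta_{ij}|$ satisfy the hypothesis with a constant $K$. The true differences telescope along each chain, so
$$1\wedge\|\check u-u^*\|_\infty\le2\max_a\sum_lZ_{a(l),a(l-1)} .$$
This proves the upper bound when $\gamma\le\gamma_0$. When $\gamma>\gamma_0$ it holds because the loss is at most one. $\square$

### B.3 Proof of Theorem 5.3

By (B.2) and Markov's inequality, the event $\mathcal A=\{V\ge c'/R\}$ has probability tending to one for a small constant $c'$. On $\mathcal A$, put $G=(S_i-\Psi'(\theta))/\sqrt V$. By the Berry–Esseen theorem, the conditional law of $G$ given $\mathscr G$ converges to $N(0,1)$, uniformly on $\mathcal A$.

By Section B.1, $\widehat\theta$ solves $\Psi'(\widehat\theta)=S_i$ with probability tending to one, and $\widehat\theta-\theta=o_p(1)$. The mean value theorem and (B.1) give
$$\sqrt V(\widehat\theta-\theta)=G\,(1+o_p(1)),\qquad \widehat V_{ij}/V\to1\ \text{in probability}.$$
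This proves the first claim.

Now let $R_{\max}\to0$, and put $X=R^\circ_{ij}V$. The vector $v=\mathcal I^\dagger(\delta_i-\delta_j)/R^\circ_{ij}$ satisfies $v_i-v_j=1$, so $v^\top S-S_i$ is $\mathscr G$-measurable. Hence $\mathbb EV\le\operatorname{Var}(v^\top S)=1/R^\circ_{ij}$, that is, $\mathbb EX\le1$.

For the other direction, fix $K>0$ and let $\phi(t)=K\tanh(t/K)$. Regard $\mathbf 1_{\mathcal A}\phi(G)$ as a function $f$ of $(S_k)_{k\ne j}$, extended by zero to impossible values of $(S_k)_{k\ne i,j}$. Then
$$\operatorname{Var}f(S+\delta_j)\le\mathbb E[\mathbf 1_{\mathcal A}G^2]\le1.$$
With $Z\sim N(0,1)$, we also have
$$\mathbb ED_{ij}f(S)=\mathbb E\big[\mathbf 1_{\mathcal A}\{\phi(G+V^{-1/2})-\phi(G)\}\big]=\mathbb E[\mathbf 1_{\mathcal A}V^{-1/2}]\,\{\mathbb E\phi'(Z)+o(1)\}.$$
Apply (5.2) to $f/K$. Letting $n\to\infty$ and then $K\to\infty$ gives $\limsup\mathbb E[\mathbf 1_{\mathcal A}X^{-1/2}]\le1$. Therefore
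$$\limsup\mathbb E\big[\mathbf 1_{\mathcal A}(X+2X^{-1/2}-3)\big]\le0 .$$
The function $t+2t^{-1/2}-3$ is nonnegative, and it is bounded away from zero outside any neighborhood of $1$. So $X\to1$ in probability. The final assertion of the theorem follows from (2.1). $\square$

## C. The Lower Bound in Theorem 5.1

We use the contraction theorem of Caffarelli (2000), in the form given by Chewi and Pooladian (2023). Suppose two probability densities are $\exp(-U)$ and $\exp(-U')$, with $U,U'$ smooth, $\nabla^2U\preceq aI$ and $\nabla^2U'\succeq a'I\succ0$. Then the Brenier map from the first to the second is $\sqrt{a/a'}$-Lipschitz.

We may assume that full rankings are observed. Their log-likelihood satisfies $0\preceq-\nabla^2l(u)\preceq CL$ for every $u$.

Take the prior $u=t\eta$ on $\mathbf 1^\perp$, with $t=c_1\min\{1,1/\gamma\}$ for a small constant $c_1$. In the coordinates $L^{1/2}u/t$, the prior is standard Gaussian. The negative log-density of the posterior then has Hessian between $I$ and $(1+Ct^2)I$.

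Fix the data. Let $\Phi$ be the Brenier map that sends a standard Gaussian vector $Z$ to this posterior. It is the gradient of a convex function, and its inverse is the Brenier map in the other direction. Applying the contraction theorem to both maps gives
$$(1+Ct^2)^{-1/2}I\preceq\nabla\Phi\preceq I\quad\text{almost everywhere}.$$
So $\Phi-\mathrm{id}$ is $Ct^2$-Lipschitz.

Put $\eta'=(L^\dagger)^{1/2}Z$, and let $X$ be $(L^\dagger)^{1/2}(\Phi(Z)-Z)$ minus its mean. The increment $X_i-X_j$ is a $Ct^2\sqrt{R_{ij}}$-Lipschitz function of $Z$. Gaussian concentration and Lemma B.1 give $\mathbb E\|X\|_\infty\le Ct^2\gamma\le\gamma/2$ when $c_1$ is small.

Under the posterior, $u$ has the law of $t(\eta'+X)$ plus a fixed vector. By symmetry and convexity, $\mathbb E\|\eta'+z\|_\infty\ge\gamma$ for every fixed $z$. Hence every estimator has posterior risk, and so Bayes risk, at least $t\gamma/2$ under the loss $\|\cdot\|_\infty$.

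It remains to restrict to $\Theta$. Clipping an estimator to $[-B,B]^n$ does not increase its loss on $\Theta$. For a clipped estimator, the part of the Bayes risk from $u\notin\Theta$ is at most
$$2\,\mathbb E\big[\|u\|_\infty\mathbf 1\{\|u\|_\infty>B\}\big]\le\frac{2t^2}{B}\,\mathbb E\|\eta\|_\infty^2\le Ct^2\gamma^2\le t\gamma/4 .$$
Here $\mathbb E\|\eta\|_\infty^2\lesssim\gamma^2$ by Gaussian concentration. The maximal risk over $\Theta$ is therefore at least $t\gamma/4\asymp1\wedge\gamma$. On $\Theta$ the loss of a clipped estimator is at most $2B$, so truncating the loss at one changes this bound only by a constant. $\square$

## D. Proofs of Theorems 5.2 and 5.4

### D.1 Preparation

Both choices of $l_e$ in Section 3.1 have the following properties.

- The function $l_e$ depends only on differences of coordinates in $T_e$. Its derivatives of orders one to three are bounded, uniformly in $u$ and $\pi_e$.
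- The matrix $-\nabla^2l_e(u)$ is a Laplacian on $T_e$ with bounded nonnegative weights. All these weights are at least $c$ when $|u-u^*|_e\le6$. For the marginal likelihood, the term $j=1$ already ensures this.
- We have $\mathbb E\nabla l_e(u^*)=0$. For the QMLE, this holds because the relative order of any two objects follows the BT model.

Fix a smooth even function $\varphi$ with $\varphi=0$ on $[-1,1]$, $0\le\varphi''\le1$, and $\varphi''=1$ outside $[-2,2]$. Define the surrogate $\ell=\sum_e\ell_e$ by
$$\ell_e(u)=l_e(u)-\sum_{\{a,a'\}\subseteq T_e}\varphi\big((u-u^*)_a-(u-u^*)_{a'}\big).$$
If $|u-u^*|_e>6$, the pairs with $\varphi''=1$ form a connected graph on $T_e$. Indeed, the two extreme coordinates of $u-u^*$ are joined, and every other coordinate is joined to one of them. Therefore
$$cL_e\preceq-\nabla^2\ell_e(u)\preceq CL_e\quad\text{for all }u .$$

Let $w$ be the unique maximizer of $\ell$ on $\mathbf 1^\perp$. If $\max_e|w-u^*|_e<1$, then $l=\ell$ near $w$. By concavity of $l$, the estimator $\widehat u$ then exists uniquely and equals $w$. Write
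$$b=\mathbb Ew-u^*,\qquad \zeta=w-\mathbb Ew,\qquad \rho=\max_eR_e .$$

### D.2 Fluctuations

**Lemma D.1.** *If $\rho$ is at most a sufficiently small constant, then for every contrast $x\ne0$,*
$$\mathbb P(|x^\top\zeta|>t\|x\|_*)\le2\exp(-ct^2), \tag{D.1}$$
$$\mathbb E\big(x^\top\zeta-x^\top J^\dagger\nabla l(u^*)\big)^2\le C\|x\|_*^2\big(\rho+\max_e|b|_e^2\big). \tag{D.2}$$

*Proof.* Fix all outcomes, and fix an alternative outcome $\pi_e'$ for each $e$. Let $z^e$ be the change in $w$ when $\pi_e$ alone is replaced by $\pi'_e$. Put $g_e(u)=\nabla l_e(u;\pi_e')-\nabla l_e(u;\pi_e)$. This is a bounded Lipschitz function whose values are contrasts supported on $T_e$. Strong concavity gives
$$c\,\mathcal E(z^e)\le g_e(w)^\top z^e\le C|z^e|_e\le C\sqrt{R_e\,\mathcal E(z^e)}.$$
Hence
$$\mathcal E(z^e)\le CR_e,\qquad |z^e|_e\le CR_e. \tag{D.3}$$

Let $\widehat J=-\nabla^2\ell(w)$ and $v=\widehat J^\dagger x$, so that $\mathcal E(v)\lesssim\|x\|_*^2$. Expand the equation $\nabla\ell(w+z^e)+g_e(w+z^e)=0$ around $w$, and take the inner product with $v$. This gives
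$$x^\top z^e=v^\top g_e(w)+r_e,\qquad |r_e|\lesssim|v|_e|z^e|_e+\sum_{e'}|v|_{e'}|z^e|_{e'}^2 .$$

Let $K$ be the least constant such that $\sum_e(x^\top z^e)^2\le K\|x\|_*^2$ for all contrasts $x$. It is finite. Taking $x=\delta_a-\delta_{a'}$ shows that $\sum_e|z^e|_{e'}^2\lesssim K\rho$ for each $e'$. By the Cauchy–Schwarz inequality and (D.3),
$$\sum_er_e^2\lesssim\rho^2\mathcal E(v)+\sum_e\mathcal E(z^e)\sum_{e'}|v|_{e'}^2|z^e|_{e'}^2\lesssim\rho^2(1+K)\|x\|_*^2. \tag{D.4}$$
Also $\sum_e(v^\top g_e(w))^2\lesssim\mathcal E(v)$. Thus $K\le C+C\rho^2(1+K)$, and so $K\le C$ when $\rho$ is small. This holds for all outcomes and all alternatives.

We now use Theorem 6.7 of Boucheron, Lugosi and Massart (2013). It states that if $Z$ is a function of independent variables, $Z_e$ is its infimum over the $e$th variable, and $\sum_e(Z-Z_e)^2\le s$, then $\mathbb P(Z-\mathbb EZ>t)\le\exp\{-t^2/(2s)\}$. Applying it to $\pm x^\top w$ proves (D.1).

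For (D.2), let the $\pi_e'$ be independent copies of the $\pi_e$. Put $v^*=J^\dagger x$ and $\Delta=w-u^*$. By the Efron–Stein inequality, the left side of (D.2) is at most
$$\sum_e\mathbb E\big(x^\top z^e-v^{*\top}g_e(u^*)\big)^2\lesssim\mathbb E\Big[\sum_er_e^2+\mathcal E(v-v^*)+\sum_e|v^*|_e^2|\Delta|_e^2\Big].$$
Since $\widehat J(v-v^*)=(J-\widehat J)v^*$, we have $\mathcal E(v-v^*)\lesssim\|(\widehat J-J)v^*\|_*^2$. Let $J_0=-\nabla^2l(u^*)$. Bounded third derivatives give
$$\|(\widehat J-J_0)v^*\|_*^2\lesssim\sum_e|v^*|_e^2|\Delta|_e^2 .$$
The vector $(J_0-J)v^*$ is a sum of independent centered contrasts, one for each edge. Hence
$$\mathbb E\|(J_0-J)v^*\|_*^2\lesssim\sum_eR_e|v^*|_e^2 .$$
Finally, (D.1) gives $\mathbb E|\Delta|_e^2\lesssim R_e+|b|_e^2$. Combining these bounds with (D.4) and $\mathcal E(v^*)\lesssim\|x\|_*^2$ proves (D.2). $\square$

### D.3 Bias

The next lemma is a hypergraph version of Lemma 3 of Han, Luo and Xu (2026). Its first step is their level-set argument.

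**Lemma D.2.** *Let $J'=\sum_eJ'_e$, where each $J'_e$ is a Laplacian on $T_e$ with all weights in $[c,C]$. If $J'v=\delta_i-\delta_j$, then $\sum_eR_e|v|_e\lesssim(\log n)/\lambda$.*

*Proof.* Relabel the objects and shift $v$ so that $v_1\ge\dots\ge v_n$ and $v_{\lceil n/2\rceil}=0$. If $v_k>0$, then $g=v_+\wedge v_k$ is supported on at most $n/2$ objects. Thus
$$c\lambda kv_k^2\le g^\top J'g\le g^\top J'v\le v_k .$$
The same argument applies to $-v$. Hence $|v_k|\lesssim1/(\lambda\min\{k,n+1-k\})$. We can therefore split $[n]$ dyadically into $O(\log n)$ intervals $I$, each with $|I|\max_I|v|\lesssim1/\lambda$.

First consider the edges contained in one interval $I$. Let $L_I\preceq L$ be the sum of their Laplacians. Then
$$\sum_{T_e\subseteq I}R_e\le\operatorname{tr}(L^\dagger L_I)\le\operatorname{rank}L_I\le|I| .$$
These edges contribute $O(1/\lambda)$ for each interval.

Every other edge lies in $\partial U$ for one of the $O(\log n)$ initial segments $U$ that end at an endpoint of an interval. For such $U$, we have $c\sum_{e\in\partial U}|v|_e\le\mathbf 1_U^\top J'v\le1$. Since $R_e\le2/\lambda$, each cut also contributes $O(1/\lambda)$. $\square$

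**Lemma D.3.** *If $\lambda\ge C_1\log n$ with $C_1$ large, then $\|b\|_\infty\lesssim(\log n)/\lambda$.*

*Proof.* Since $\rho\le2/\lambda$, Lemma D.1 applies. Expand
$$\nabla\ell_e(w)=\nabla\ell_e(u^*+b)+\nabla^2\ell_e(u^*+b)\,\zeta+O(|\zeta|_e^2).$$
By (D.1), $\mathbb E|\zeta|_e^2\lesssim R_e$. The Hessian here depends on the data only through $\pi_e$, and (D.3) gives $\big|\mathbb E[\zeta\mid\pi_e]\big|_e\lesssim R_e$. Put $\bar\ell=\mathbb E\ell$. Taking expectations in $\nabla\ell(w)=0$ yields
$$-\nabla\bar\ell(u^*+b)=\sum_eq_e,$$
where $q_e$ is a contrast supported on $T_e$ with entries $O(R_e)$.

For $t\in[0,1]$, let $b(t)\in\mathbf 1^\perp$ solve $-\nabla\bar\ell(u^*+b(t))=t\sum_eq_e$. By strong concavity, $b(t)$ is unique and continuous in $t$, with $b(0)=0$ and $b(1)=b$. Let $O_t=\max b(t)-\min b(t)$.

Suppose $O_t\le1$. Then $J'b(t)=t\sum_eq_e$, where $J'=-\int_0^1\nabla^2\bar\ell(u^*+sb(t))\,ds$ satisfies the hypothesis of Lemma D.2. With $v=J'^\dagger(\delta_i-\delta_j)$,
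$$|b_i(t)-b_j(t)|\le\sum_e|v^\top q_e|\lesssim\sum_eR_e|v|_e\lesssim(\log n)/\lambda .$$
For large $C_1$, this shows that $O_t\le1$ implies $O_t\le1/2$. By continuity, $O_t\le1/2$ for all $t$, and the displayed bound holds at $t=1$. $\square$

### D.4 Conclusion

*Proof of Theorem 5.2.* By (D.1) and a union bound, with probability at least $1-n^{-3}$ we have $|\zeta_i-\zeta_j|\lesssim\sqrt{R_{ij}\log n}$ for all $i,j$. Together with Lemma D.3, this gives the first bound for $w$. For large $C_1$ that bound is less than one, so $\widehat u=w$.

Next, Lemmas B.1, D.1 and D.3 give $\mathbb E\|w-u^*\|_\infty\lesssim\gamma+(\log n)/\lambda$. The identity $\widehat u=w$ can fail only when $\|w-u^*\|_\infty\ge1/2$. Markov's inequality now gives the second bound. $\square$

*Proof of Theorem 5.4.* We have $J\asymp L$ as quadratic forms, and $\Sigma=J$ for the marginal likelihood. For the QMLE, $v^\top\nabla l_e(u^*)$ equals a constant minus $\sum_av_a\pi_e^{-1}(a)$. Every ranking has probability at least $c$, and swapping the objects with the largest and smallest $v_a$ changes this sum by at least $|v|_e$. Its variance is therefore of order $|v|_e^2$. So $\Sigma\asymp L$ in both cases, and $\sigma_x\asymp\|x\|_*$.

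Since $\|x\|_*\le\|x\|_1/\sqrt\lambda$, the hypothesis implies $\lambda/(\log n)^2\to\infty$. Thus $\widehat u=w$ with probability tending to one. Lemma D.3 gives $x^\top b=o(\sigma_x)$, and (D.2) gives
$$x^\top(\widehat u-u^*)=\sum_ev^{*\top}\nabla l_e(u^*)+o_p(\sigma_x),\qquad v^*=J^\dagger x .$$
The summands are independent and centered, and their total variance is $\sigma_x^2$. Each is bounded by $C|v^*|_e\lesssim\sqrt\rho\,\sigma_x=o(\sigma_x)$. Lindeberg's theorem applies.

For $x=\delta_k-\mathbf 1/n$, we have $\|x\|_1\le2$ and $\|x\|_*\ge x^\top\delta_k/\sqrt{L_{kk}}\gtrsim N_k^{-1/2}$. This gives the condition for coordinates. The condition for differences is the case $x=\delta_i-\delta_j$. $\square$

## E. Proofs of the Remaining Results

### E.1 Proof of Proposition 5.1

A *block* consists of an upper hub with utility $B$, a lower hub with utility $-B$, and $k$ middle objects with utility $0$. Each middle object is compared $d$ times with each hub. Let $d\to\infty$.

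- For part 1, take one block with $k/d\to\infty$ and $k\le d^2$.
- For part 2, take $r=\lceil d^{3/2}\rceil$ blocks with $k=d$. Link the upper hub of each block to the lower hub of the next by $d^2$ comparisons.

Edges inside blocks have $1/(2d)\le R_e\le1/d$, and linking edges have $R_e=d^{-2}$. So Lemma D.1 applies.

Group the edges into classes. Each link is one class, and each block has one class for each hub. Every class is a cut of the graph. Within a class, any edge can be mapped to any other by an automorphism that preserves $u^*$.

Orient each edge $e=(a,a')$ so that $\theta_e=u_a^*-u_{a'}^*>0$. Write $b_e=b_a-b_{a'}$ and $\zeta_e=\zeta_a-\zeta_{a'}$. Sum the equations $\nabla\ell(w)=0$ over one side of a cut, take expectations, and use the symmetry. This gives
$$\mathbb E\psi(b_e+\zeta_e)=0,\qquad \psi(t)=\varsigma(\theta_e+t)-\varsigma(\theta_e)+\varphi'(t),$$
where $\varsigma$ is the logistic function. Here $\psi(0)=0$, $\psi'\ge c$, and $\psi''$ and $\psi'''$ are bounded.

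A Taylor expansion and (D.1) first give $|b_e|\lesssim R_e$. Expanding one order further, and using $\varsigma''/\varsigma'=-\tanh(\cdot/2)$, gives
$$b_e=\tfrac12\tanh(\theta_e/2)\,\mathbb E\zeta_e^2+O(R_e^{3/2}).$$
By (D.2), $\mathbb E\zeta_e^2\asymp R_e$. Thus $b_e$ is positive and of order $1/d$ inside blocks, and $b_e=O(d^{-2})$ on links. Since $n$ is polynomial in $d$, (D.1) and a union bound show that $\widehat u=w$ with probability tending to one.

*Part 1.* Let $i$ be the upper hub. The nonzero eigenvalues of $L$ are $2d$, $kd$ and $(k+2)d$, and $\delta_i-\mathbf 1/n$ is orthogonal to the eigenspace of $2d$. Hence
$$\lambda=2d,\qquad N_i/\lambda^2=k/(4d),\qquad \sigma_i\lesssim(kd)^{-1/2},$$
and $\gamma\to0$ by (2.1). We have $b_i-b_a\gtrsim1/d$ for all $a\ne i$, and $b$ is centered, so $b_i\gtrsim1/d$. Since $\zeta_i=O_p(\sigma_i)$ and $b_i/\sigma_i\gtrsim\sqrt{k/d}\to\infty$, the claim follows.

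*Part 2.* Here $n\asymp d^{5/2}$ and $R_{\max}\lesssim1/d+r/d^2\asymp n^{-1/5}$. The bound on $\gamma$ follows from (2.1). The bias of the difference between the last upper hub and the first lower hub is at least $cr/d-Cr/d^2\asymp n^{1/5}$. By (D.1), the fluctuation of that difference is $o_p(1)$. $\square$

### E.2 Proof of Lemma 5.1

Let $Lv=\lambda v$ with $v\in\mathbf 1^\perp$ and $\|v\|_\infty=1$. For a proper nonempty level set $A=\{v\ge t\}$,
$$\sum_{e\in\partial A}\ \sum_{a\in T_e\cap A,\ a'\in T_e\setminus A}(v_a-v_{a'})=\lambda\sum_{a\in A}v_a\le\lambda\min\{|A|,n-|A|\}.$$
All terms on the left are positive. So at most half of the edges of $\partial A$ contain an object with value below $t-2\lambda/\mathfrak h(A)$.

Start from $t_1=\max v$. Set $A_j=\{v\ge t_j\}$ and $t_{j+1}=t_j-2\lambda/\mathfrak h(A_j)$, until $A_r=[n]$. This sequence is admissible. Hence
$$1\le\max v-\min v\le2\lambda\sum_{j<r}\frac1{\mathfrak h(A_j)}\le\frac{2\lambda(\Gamma^{\rm RE})^2}{\log n}.\qquad\square$$

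### E.3 Proofs of Theorems 4.1 and 4.2

On $\mathbf 1^\perp$, we have
$$\mathbb EL\succeq n\sum_m\binom{n-2}{m-2}p^{(m)}I\succeq c\,\xi_-I .$$
The matrix $L$ is a sum of independent positive semidefinite matrices of norm at most $M$. The matrix Chernoff inequality (Tropp, 2012, Theorem 1.1) states that the least eigenvalue of such a sum is below half the least eigenvalue $\mu$ of its mean with probability at most $n\exp\{-\mu/(8M)\}$. So, for large $C_2$, we have $\lambda\gtrsim\xi_-$ with probability at least $1-n^{-3}$. Condition on the hypergraph.

Theorem 5.2 gives the upper bound in Theorem 4.1. If $\xi_+\asymp\xi_-$, the Chernoff bound shows that all degrees are $O(\xi_-)$ with probability tending to one. Then $R_{ij}\ge1/L_{ii}\gtrsim1/\xi_-$ for all $i\ne j$. Sudakov's inequality gives $\gamma\gtrsim\sqrt{(\log n)/\xi_-}$, and Theorem 5.1 gives optimality.

For Theorem 4.2, (2.1) shows that $\gamma\le\gamma_0$ and $R_{\max}\to0$ when $C_2$ is large. So part 1 follows from Theorem 5.3. Part 2 follows from Theorem 5.4, because $N_k=O_p(\xi_+)$. $\square$
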